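\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated main}{Theorem~\ref{main}}
\newtheorem*{restated genus}{Theorem~\ref{genus}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\series}[1]{\llbracket #1 \rrbracket}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

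\begin{document}

\title{A sharp converse to Bridy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridy's theorem bounds the size of the automaton for an algebraic power series over a finite field in terms of the size of its equation.
In the opposite direction, the known bound on the height of the equation is exponential in the number of states.
We show that, for equations of fixed order, the height is polynomial in the number of states once two specific obstructions are excluded, and we determine the exponent.
This holds for Mahler equations of regular sequences in every base and over every field.
For algebraic series whose degree is less than the characteristic, we find the exact order of growth of the smallest possible automaton as a function of the genus.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

Let $q$ be a power of a prime $p$.
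By Christol's theorem~\cite{Christol, CKMR}, the series in $\F_q\series{x}$ that are algebraic over $\F_q(x)$ are exactly those whose coefficients are generated by a finite automaton reading base-$q$ digits.
One would like to know what it costs to pass from either description to the other.
Let $P \in \F_q[x, y]$ be the minimal polynomial of such a series, with \emph{height} $h = \deg_x P$, \emph{degree} $d = \deg_y P$, and genus $g$.
Bridy~\cite{Bridy} proved that $(1 + o(1)) q^{h + d + g - 1} \leq (1 + o(1)) q^{h d}$ states suffice, and Rowland, Stipulanti, and Yassawi~\cite{RSY} gave an elementary proof of the second bound.
There are now analogous bounds in several variables~\cite{ABC} and modulo prime powers~\cite{RY, Shvets}.

Much less is known about the passage from an automaton to an equation.
If the automaton has $m$ states, then $d \leq q^m - 1$ and $h \leq m q^{m + 1}$~\cite[Proposition~2.13]{Bridy}.
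As a lower bound on $m$, this is only logarithmic in $h$.
It cannot be substantially improved in general~\cite{AY, Bridy}, since $x^h$ needs only about $\log_q h$ states.

In this paper, we identify the sources of this exponential behavior and prove a sharp polynomial bound in their absence.
The argument works over an arbitrary field $\K$ and in an arbitrary base $k \geq 2$, so we begin in that setting.

\begin{definition*}
Let $F = \sum_{n \geq 0} a(n) x^n \in \K\series{x}$ be nonzero.
Its \emph{$k$-kernel} is the set of series $\sum_{n \geq 0} a(k^e n + j) x^n$ with $e \geq 0$ and $0 \leq j < k^e$.
The \emph{rank} of $F$ is the dimension of the $\K$-span of the kernel, and $F$ is \emph{$k$-regular} if its rank is finite.
We say that $F$ is \emph{recurrent} if it is a linear combination of kernel elements with $e \geq 1$.
\end{definition*}

Our automata read the least significant digit first and are insensitive to leading $0$s.
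The states of the minimal automaton then correspond to the kernel elements~\cite{AS}, so the rank is at most the number of states.
The series is recurrent if, for example, the initial state lies on a cycle.

A $k$-regular series satisfies a \emph{Mahler equation}
\begin{equation}\label{Mahler equation}
	A_0(x) F(x) + A_1(x) F(x^k) + \dots + A_r(x) F(x^{k^r}) = 0
\end{equation}
with $A_i \in \K[x]$ not all $0$~\cite{Becker}.
The least possible $r$ is the \emph{order} of $F$.
For this $r$, the equation with coprime coefficients is unique up to a constant, and we call $\max_i \deg A_i$ the \emph{Mahler height} of $F$.
When $\K = \F_q$ and $k = q$, we have $F(x^q) = F^q$, and \eqref{Mahler equation} is the kind of algebraic equation that the proof of Christol's theorem produces.

Let $M(F)$ be the $\K(x)$-span of $F(x), F(x^k), F(x^{k^2}), \dots$, which has dimension $r$.
We say that $F$ is \emph{semisimple} if $M(F)$ is a direct sum of minimal nonzero subspaces stable under $x \mapsto x^k$.
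This holds whenever the operator in \eqref{Mahler equation} is irreducible, and in particular when $r = 1$.
Our main result is the following.

\begin{theorem}\label{main}
Let $F \in \K\series{x}$ be a recurrent, semisimple, $k$-regular series of order $r$ and rank at most $m$.
Then the Mahler height of $F$ is less than
\[
	\left(\frac{64 m}{r}\right)^{r \log_2 k}.
\]
\end{theorem}

The bound is sharp in $k$, $r$, and $m$ simultaneously, apart from the constant $64$.
In Section~\ref{section: examples} we construct, for all $\K$, $k$, $r$, and $m \geq 12 r$, a series satisfying the hypotheses whose automaton has at most $m$ states and whose Mahler height exceeds $(\frac{m}{12 r})^{r \log_2 k}$.
We also show there that dropping either recurrence or semisimplicity allows exponential height with $r \leq 2$.
With neither hypothesis, a polynomial bound still holds for each composition factor of $M(F)$; see Corollary~\ref{composition factors}.

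For algebraic series over $\F_q$ we always take $k = q$.
In this case $r \leq d$, and we obtain a polynomial bound on the genus.

\begin{theorem}\label{genus}
Let $F \in \F_q\series{x}$ be a nonzero algebraic series of order $r$, rank $m$, and genus $g$.
If the Galois group of its minimal polynomial over $\F_q(x)$ has no nontrivial normal $p$-subgroup, then
\[
	g \leq r q^{2 r^2} (128 m)^{r \log_2 q}.
\]
\end{theorem}

The exponent is optimal whenever $q^r > 2$.
The hypothesis holds, for instance, if $d < p$, or if $d \geq 5$ and the group is $S_d$ or $A_d$.

When $d < p$, we can also find the optimal exponent in terms of $d$.
For a rational number $\lambda \in (0, 1]$ with denominator prime to $p$, the $p$-adic expansion $-\lambda = \sum_{i \geq 0} \lambda_i p^i$ is periodic.
Let $\theta_p(\lambda)$ be the average of $\log_p(\lambda_i + 1)$ over a period, and define
\[
	\theta(p, d) = \min_{1 \leq a \leq b \leq d} \theta_p(a/b).
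\]
For example, $\theta(p, 2) = \log_p \frac{p + 1}{2}$.
In general $\theta(p, d) \geq \log_p \ceil{p/d}$.

\begin{theorem}\label{tame}
Let $2 \leq d < p$ and $\theta = \theta(p, d)$.
Every algebraic series in $\F_q\series{x}$ of degree at most $d$ and genus at least $g \geq 1$ has rank at least
\[
	\frac{g^\theta}{2 d^{d + 4}}.
\]
For each $g$, one of these series has an automaton with at most $C g^\theta$ states, where $C$ depends only on $p$ and $d$.
\end{theorem}

Thus, while Bridy's theorem says how large the automaton can be, Theorem~\ref{tame} says how small it can be.
For recurrent series we also prove $h \leq 4 g + d (m + 4)$, so Theorems~\ref{genus} and \ref{tame} give polynomial bounds on $h$ with the same exponents.

The proof of Theorem~\ref{main} has two steps.
Let $V$ be the span of the kernel, and let $H(\ell) = \dim(V + x V + \dots + x^\ell V)$.
It is easy to see that $H(k \ell) \leq k H(\ell)$.
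In the first step, we construct one linear form $\eta$ on $M(F)$ such that, for every $\ell$, the image of $V + \dots + x^{k \ell} V$ under $\eta$ is not much larger than the defect $k H(\ell) - H(k \ell)$.
In the second step, we use irreducibility to obtain a full set of coordinates from $\eta$.
It follows that $H(\ell)/\ell$ is roughly halved each time $\ell$ is multiplied by $k^r$, until it is close to $r$.
This takes about $\log_2(m/r)$ rounds, which explains the form of the bound.

Several ingredients have classical counterparts.
The filtration in the first step is modeled on the canonical filtration of a Frobenius pullback, as used in~\cite{JRXY}.
The proof of Theorem~\ref{tame} counts Hasse derivatives by their leading terms, in the spirit of St\"ohr and Voloch~\cite{SV}.
The closest geometric lower bounds are those of Re~\cite{Re} and Elkin~\cite{Elkin} for the rank of the Cartier operator on holomorphic differentials.
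They concern a single operator on the full space of differentials, whereas we must bound every invariant subspace of a family of operators.

Section~\ref{section: examples} contains the examples, and Section~\ref{section: vector space} sets up the linear algebra.
We construct $\eta$ in Section~\ref{section: linear form} and prove Theorem~\ref{main} in Section~\ref{section: height}.
Theorem~\ref{genus} is proved in Section~\ref{section: genus}.
In Section~\ref{section: branch points} we prove Theorem~\ref{tame}, along with a polynomial bound on the number of branch points that holds for all algebraic series.
Section~\ref{section: conjecture} describes a case that remains open.

\section{Examples showing sharpness}\label{section: examples}

We write $\phi(F) = F(x^k)$.
Our extremal series are those whose kernels are indexed by finite approximations to a Cantor set.

\begin{example}\label{running}
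Let $k = 3$ and $F = \prod_{i \geq 0} (1 + x^{55 \cdot 3^i})$, so that $F = (1 + x^{55}) \phi(F)$.
Reading a digit takes the state $x^j F$ to $x^{\floor{j/3}} F$, to $x^{\floor{(j + 55)/3}} F$, or to $0$.
The nonzero states reachable from $F$ are the $16$ series $x^j F$ with
\[
	j \in \{0, 1, 2, 3\} + \{0, 6\} + \{0, 18\}.
\]
The order is $1$ and the Mahler height is $55$.
Over $\F_3$ we have $F = (1 + x^{55})^{-1/2}$, which has genus $27$.
\end{example}

\begin{proposition}\label{sharpness}
For every field $\K$ and all $k \geq 2$, $r \geq 1$, and $m \geq 12 r$, there is a recurrent, semisimple series of order $r$ whose $k$-kernel has at most $m$ elements and whose Mahler height is greater than $(\frac{m}{12 r})^{r \log_2 k}$.
\end{proposition}

\begin{proof}
Let $D = k^r$, and let $E \geq 2$ be the largest integer such that $3 r \cdot 2^E \leq m$.
Let $h = (D - 1) D^{E - 1} + 1$.
Then $h$ is coprime to both $k$ and $D - 1$, and $D^{E - 1} < h \leq D^E$.
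Define
\[
	F = \prod_{i \geq 0} (1 + x^{h D^i}), \quad \text{so that} \quad F = (1 + x^h) \phi^r(F).
\]

First we count kernel elements.
Given $e \geq 0$, let $e' = \ceil{e/r}$ and $t = r e' - e$.
Then $F = \left(\sum_u x^{h u}\right) \phi^e(\phi^t(F))$, where $u$ ranges over the sums $\sum_{i < e'} \epsilon_i D^i$ with $\epsilon_i \in \{0, 1\}$.
Each $u$ is less than $k^e$, so the exponents $h u$ are distinct modulo $k^e$.
The nonzero kernel elements for this $e$ are therefore $x^{\floor{h u / k^e}} \phi^t(F)$.
Taking $e = r$ and $u = 0$ shows that $F$ is recurrent.
The number $h u / k^e$ has the form $h k^t \sum_{i = 1}^{e'} \epsilon'_i D^{-i}$ with $\epsilon'_i \in \{0, 1\}$, and the terms with $i > E$ contribute less than $k^{r - 1}/(D - 1) \leq 1$.
For each $t \in \{0, \dots, r - 1\}$, its floor thus takes at most $2^{E + 1}$ values as $e$ and $u$ vary.
The kernel has at most $r 2^{E + 1} + 1 \leq m$ elements.

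Next we determine $M(F)$.
Let $f_0, \dots, f_{r - 1}$ be a basis of $\K(x)^r$.
Define $\phi$ on this space by $\phi(\sum c_j f_j) = \sum c_j(x^k) f_{j + 1}$, where $f_r = f_0/(1 + x^h)$.
Then $\phi^r(f_j) = f_j/(1 + x^{h k^j})$.
In a nonzero $\phi$-stable subspace, choose a nonzero $v = \sum c_j f_j$ with as few nonzero coordinates as possible, and scale it so that some $c_i$ is $1$.
The vector $v - (1 + x^{h k^i}) \phi^r(v)$ has fewer nonzero coordinates, so it is $0$.
That is,
\[
	c_j(x) (1 + x^{h k^j}) = c_j(x^D) (1 + x^{h k^i})
\]
for all $j$.
If $j \neq i$ and $c_j \neq 0$, comparing degrees shows that $D - 1$ divides $h (k^j - k^i)$.
This is impossible since $0 < |k^j - k^i| < D - 1$.
Hence $v = f_i$, and the subspace is all of $\K(x)^r$.
The surjection $\K(x)^r \to M(F)$ given by $f_j \mapsto \phi^j(F)$ commutes with $\phi$, so it is an isomorphism.
Consequently $F$ is semisimple of order $r$, and its Mahler height is $h > (2^{E - 1})^{r \log_2 k} > (\frac{m}{12 r})^{r \log_2 k}$.
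\end{proof}

When $\K = \F_q$ and $k = q$, this series satisfies $F^{D - 1} = 1/(1 + x^h)$ and has genus $(D - 2) (h - 1)/2$.
Its Galois group is $\F_D^\times \rtimes \Gal(\F_D/\F_q)$.
A normal $p$-subgroup of this group centralizes $\F_D^\times$ and is therefore trivial.
So the exponent in Theorem~\ref{genus} is optimal when $q^r > 2$.

The next example shows that the hypotheses of Theorems~\ref{main} and \ref{genus} are needed.

\begin{example}\label{obstructions}
Let $n \geq 1$ be coprime to $k$.
The series $x^n$ is semisimple of order $1$ but is not recurrent.
The series $F = \sum_{i \geq 0} x^{n k^i}$ is recurrent and has order $2$, with equation
\[
	x^{(k - 1) n} F - (1 + x^{(k - 1) n}) \phi(F) + \phi^2(F) = 0.
\]
Both series have Mahler height $(k - 1) n$ and at most $\log_k n + 3$ kernel elements.
When $\K = \F_p$ and $k = p$, the second satisfies $F - F^p = x^n$, so its Galois group is $\Z/p\Z$ and its genus is $(p - 1) (n - 1)/2$.
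\end{example}

\section{The vector space of recurrent states}\label{section: vector space}

In this section, we collect basic properties of the span of a kernel.
Since we will need quotients of $M(F)$, we work with abstract modules.

\begin{definition*}
A \emph{Mahler module} is a finite-dimensional $\K(x)$-vector space $M$ with an additive map $\phi \colon M \to M$ that sends bases to bases and satisfies $\phi(f v) = f(x^k) \phi(v)$ for $f \in \K(x)$ and $v \in M$.
A \emph{submodule} is a $\phi$-stable $\K(x)$-subspace.
A nonzero module is \emph{simple} if it has no proper nonzero submodule, and a direct sum of simple modules is \emph{semisimple}.
\end{definition*}

Submodules and quotients are again Mahler modules, because the diagonal blocks of an invertible block triangular matrix are invertible.
Since $1, x, \dots, x^{k - 1}$ is a basis of $\K(x)$ over $\K(x^k)$, each $v \in M$ can be written uniquely as
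\begin{equation}\label{expansion}
	v = \sum_{j = 0}^{k - 1} x^j \phi(\Lambda_j v)
\end{equation}
with $\Lambda_j v \in M$.
The maps $\Lambda_j$ are $\K$-linear and are called \emph{Cartier operators}.
By uniqueness, they commute with every $\K(x)$-linear map that commutes with $\phi$.

We call a finite-dimensional $\K$-subspace $V \subseteq M$ \emph{closed} if $\sum_j \Lambda_j V \subseteq V$ and \emph{recurrent} if $\sum_j \Lambda_j V = V$.
We say that $V$ \emph{spans} $M$ if it does so over $\K(x)$.

\begin{notation*}
For a $\K$-subspace $W$ of a $\K(x)$-vector space and for $\ell \geq 0$, let
\[
	W_\ell = W + x W + \dots + x^\ell W.
\]
Dimensions of such subspaces are taken over $\K$, and dimensions of modules over $\K(x)$.
We write $\K[x]_{< \ell}$ for the space of polynomials of degree less than $\ell$.
\end{notation*}

If $V$ is closed, then \eqref{expansion} gives $V_{k \ell} \subseteq \phi(V)_{k \ell + k - 1} = \bigoplus_{j < k} x^j \phi(V_\ell)$.
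Iterating, we obtain
\begin{equation}\label{self-similarity}
	V_{k^e \ell} \subseteq \bigoplus_{j = 0}^{k^e - 1} x^j \phi^e(V_\ell)
	\qquad \text{for all $e, \ell \geq 0$}.
\end{equation}

\begin{lemma}\label{closed spaces}
Let $V$ be a nonzero closed subspace of a Mahler module $M$.
\begin{enumerate}
\item\label{contains recurrent}
The space $V$ contains a nonzero recurrent subspace.
\item\label{span}
The $\K(x)$-span of $V$ is a submodule.
\item\label{meets}
If $V$ spans $M$ and $M'$ is a nonzero submodule, then $M' \cap V_1$ is nonzero and closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\sum_j \Lambda_j V \subseteq V$ is closed, and it is nonzero by \eqref{expansion}.
A minimal nonzero closed subspace is therefore recurrent, which proves \eqref{contains recurrent}.

Let $N$ be the $\K(x)$-span of $V$.
By \eqref{expansion}, $N$ is contained in the $\K(x)$-span of $\phi(N)$.
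These two spaces have the same dimension, so they are equal, which proves \eqref{span}.

By \eqref{self-similarity}, $\Lambda_j V_\ell \subseteq V_{\ceil{\ell/k}}$.
In particular, $M' \cap V_1$ is closed.
Clearing denominators gives a nonzero $v \in M' \cap V_\ell$ for some $\ell \geq 1$.
Some $\Lambda_j v$ is nonzero, and $\ceil{\ell/k} < \ell$ when $\ell \geq 2$, so we can descend to $\ell = 1$.
\end{proof}

Power series fit into this setting as follows.
The expansion \eqref{expansion} also exists and is unique in $\K(\!(x)\!)$, where $\Lambda_j \sum a(n) x^n = \sum a(k n + j) x^n$.
Applying $\Lambda_j$ to a relation $\sum_i f_i \phi(v_i) = 0$ with $f_i \in \K[x]$ gives $\sum_i \Lambda_j(f_i) v_i = 0$, so $\phi$ preserves linear independence over $\K(x)$.
Hence, for a $k$-regular series $F$, the space $M(F)$ is a Mahler module whose Cartier operators are the usual ones.
The span $V(F)$ of the kernel is a closed subspace, and it spans $M(F)$ by Lemma~\ref{closed spaces}.
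It is recurrent precisely when $F$ is.

We will use the splitting of vector bundles on the projective line in the following form.

\begin{lemma}\label{splitting}
Let $W$ be a finite-dimensional $\K$-subspace of a $\K(x)$-vector space.
For $\ell \geq 0$, let $Z^{(\ell)} \subseteq W_\ell$ be subspaces satisfying $Z^{(\ell)} + x Z^{(\ell)} \subseteq Z^{(\ell + 1)}$.
Then there are a basis $z_1, \dots, z_t$ of the $\K(x)$-span of $\bigcup_\ell Z^{(\ell)}$ and integers $b_1, \dots, b_t$ such that
\[
	Z^{(\ell)} \subseteq \bigoplus_{i = 1}^t \K[x]_{< \ell + 1 + b_i} \, z_i
\]
for all $\ell \geq 0$, with equality for all large $\ell$.
\end{lemma}

\begin{proof}
Make $Z = \bigoplus_\ell Z^{(\ell)}$ a graded $\K[X, Y]$-module by letting $X$ act as multiplication by $x$ and $Y$ as the inclusion $Z^{(\ell)} \subseteq Z^{(\ell + 1)}$.
It is torsion-free, and it is finitely generated since it is a submodule of $\bigoplus_\ell W_\ell$.
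The associated sheaf $\mathcal Z$ on $\mathbb P^1$ is therefore a vector bundle, so it is isomorphic to some $\bigoplus_i \mathcal O(b_i)$~\cite{HM}.
The natural map $Z^{(\ell)} \to H^0(\mathbb P^1, \mathcal Z(\ell))$ is injective because $Z$ is torsion-free, and it is bijective for large $\ell$ by Serre's theorem~\cite[Exercise~II.5.9]{Hartshorne}.
Setting $Y = 1$ gives the statement.
\end{proof}

Suppose $W$ spans a Mahler module of dimension $r$.
By Lemma~\ref{splitting} with $Z^{(\ell)} = W_\ell$, there is an integer $\deg W = \sum_i b_i$ such that
\[
	\dim W_\ell = r (\ell + 1) + \deg W
\]
for large $\ell$.
This degree is monotone in $W$ and satisfies
\begin{equation}\label{degree rules}
	\deg(x W) = \deg W, \qquad \deg W_j = \deg W + r j, \qquad \deg \phi(W) = k \deg W.
\end{equation}
The last identity holds because $\phi(W)_{k \ell + k - 1}$ has dimension $k \dim W_\ell$.

\begin{example}\label{running dimensions}
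For $V = V(F)$ in Example~\ref{running}, the values of $\dim V_\ell$ for $\ell \geq 0$ are
\[
	16, 20, 24, 26, 28, 30, 32, 34, 36, 37, 38, \dots.
\]
The increments decrease as the gaps of the Cantor set are filled in, and $\deg V = 27$.
\end{example}

In dimension $1$, a single small value of $\dim W_\ell$ is enough to bound the degree.

\begin{lemma}\label{dimension one}
Let $W \subseteq \K(x)$ be a nonzero $\K$-subspace such that $\dim W_\ell \leq 2 \ell$.
Then $W \subseteq \K[x]_{< \ell} \, z$ for some nonzero $z \in \K(x)$.
\end{lemma}

\begin{proof}
Let $\delta_i = \dim W_i/W_{i - 1}$, where $W_{-1} = 0$.
Multiplication by $x$ maps $W_i/W_{i - 1}$ onto $W_{i + 1}/W_i$, so the $\delta_i$ are nonincreasing.
They are eventually $1$ by Lemma~\ref{splitting}.
If $\delta_\ell \geq 2$, then $\dim W_\ell \geq 2 \ell + 2$.
So $\delta_i = 1$ for all $i \geq \ell$, and $\deg W = \dim W_\ell - \ell - 1 < \ell$.
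Lemma~\ref{splitting} gives $W \subseteq \K[x]_{< 1 + \deg W} \, z$ for some $z$.
\end{proof}

\section{A linear form with small image}\label{section: linear form}

In this section, we carry out the first step of the proof of Theorem~\ref{main}.
The result is Proposition~\ref{linear form}.

\begin{notation*}
We assume in this section that $y^k - 1$ splits into linear factors over $\K$, possibly with repetition.
Let $V$ be a recurrent subspace that spans a Mahler module $M$ of dimension $r \geq 1$, and let $H(\ell) = \dim V_\ell$.
\end{notation*}

We study the inclusion \eqref{self-similarity} for $e = 1$ through operators that preserve its right side.
For a function $c \colon \Z/k\Z \to \K$, define
\[
	T_c(v) = \sum_{j = 0}^{k - 1} c(j) x^j \phi(\Lambda_j v).
\]
If $c'(j) = c(j + 1)$ is the shift of $c$, then
\begin{equation}\label{commutation}
	T_c(x v) = x T_{c'}(v).
\end{equation}
The shift has characteristic polynomial $y^k - 1$, so it is triangularizable.
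Choose shift-stable spaces of functions $C_0 \subset C_1 \subset \dots \subset C_{k - 1}$ such that $\dim C_i = i + 1$ and $C_0$ consists of the constants.
For a $\K$-subspace $U \subseteq M$, let
\[
	U^{[i]} = \sum_{c \in C_i} T_c(U).
\]
We have $U^{[0]} = U$.
By \eqref{commutation}, $(x U)^{[i]} = x U^{[i]}$, so $(V_\ell)^{[i]} = (V^{[i]})_\ell$.
We denote this space by $V^{[i]}_\ell$.

\begin{lemma}\label{large step}
There is an $i \in \{1, \dots, k - 1\}$ such that $\deg V^{[i]} - \deg V^{[i - 1]} \geq \deg V - r$.
\end{lemma}

\begin{proof}
The space $C_{k - 1}$ contains all functions, so $V^{[k - 1]}$ contains $x^j \phi(\Lambda_j V)$ for each $j$.
Therefore $V^{[k - 1]}_{k - 1}$ contains $x^{k - 1} \phi(\sum_j \Lambda_j V)$, which is $x^{k - 1} \phi(V)$ because $V$ is recurrent.
By \eqref{degree rules},
\[
	\deg V^{[k - 1]} + r (k - 1) \geq k \deg V.
\]
Hence the sum of the $k - 1$ differences is at least $(k - 1) (\deg V - r)$.
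\end{proof}

Lemma~\ref{large step} is a statement about large $\ell$.
We use Lemma~\ref{splitting} to turn it into a statement about every $\ell$.

\begin{proposition}\label{linear form}
There is a nonzero $\K(x)$-linear form $\eta \colon M \to \K(x)$ such that, for all $\ell \geq 0$,
\[
	\dim \eta(V_{k \ell}) \leq k H(\ell) - H(k \ell) + k \ell + 2.
\]
\end{proposition}

\begin{proof}
Take $i$ as in Lemma~\ref{large step}, choose $c \in C_i \setminus C_{i - 1}$, and define
\[
	Z^{(\ell)} = \{v \in V_\ell : T_c(v) \in V^{[i - 1]}_\ell\}.
\]
Since $C_i = \K c + C_{i - 1}$, the operator $T_c$ induces an isomorphism
\begin{equation}\label{isomorphism}
	V_\ell/Z^{(\ell)} \cong V^{[i]}_\ell/V^{[i - 1]}_\ell.
\end{equation}
Clearly $Z^{(\ell)} \subseteq Z^{(\ell + 1)}$.
If $v \in Z^{(\ell)}$, then $T_{c'}(v) \in V^{[i - 1]}_\ell$ because $c' \in \K c + C_{i - 1}$.
So $x v \in Z^{(\ell + 1)}$ by \eqref{commutation}, and Lemma~\ref{splitting} applies.

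For large $\ell$, Equation~\eqref{isomorphism} gives
\[
	\dim Z^{(\ell)} = r (\ell + 1) + \deg V - (\deg V^{[i]} - \deg V^{[i - 1]}).
\]
Thus in Lemma~\ref{splitting} we have $t = r$ and $b_1 + \dots + b_r \leq r$.
Choose $j$ such that $b_j \leq 1$, and let $\eta$ be the $j$th coordinate with respect to the basis $z_1, \dots, z_r$ of $M$.
Then $\dim \eta(Z^{(\ell)}) \leq \ell + 2$ for every $\ell \geq 0$.

The space $\bigoplus_{j < k} x^j \phi(V_\ell)$ has dimension $k H(\ell)$, contains $V_{k \ell}$, and is preserved by all the operators $T_c$.
Therefore
\[
	V_{k \ell} \subseteq V^{[i - 1]}_{k \ell} \subseteq V^{[i]}_{k \ell} \subseteq \bigoplus_{j < k} x^j \phi(V_\ell).
\]
By \eqref{isomorphism}, $Z^{(k \ell)}$ has codimension at most $k H(\ell) - H(k \ell)$ in $V_{k \ell}$.
Adding the bound $\dim \eta(Z^{(k \ell)}) \leq k \ell + 2$ completes the proof.
\end{proof}

\begin{example}
When $r = 1$, the form $\eta$ is injective, and Proposition~\ref{linear form} reads
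\[
	2 H(k \ell) \leq k H(\ell) + k \ell + 2.
\]
The factor $2$ corresponds to the two halves of the Cantor set in Example~\ref{running}.
With the values in Example~\ref{running dimensions} and $\ell = 3$, the inequality is $74 \leq 89$.
\end{example}

\section{Height of the Mahler equation}\label{section: height}

We now prove Theorem~\ref{main}.
For a linear form $\xi$ on a Mahler module $M$, let $\phi \xi$ be the linear form determined by $(\phi \xi)(\phi(v)) = \phi(\xi(v))$.
This operation sends the dual of a basis to the dual of its image under $\phi$, so it makes the dual space $M^*$ a Mahler module.

If $M$ is simple, then so is $M^*$.
Indeed, a submodule $X \subseteq M^*$ is spanned by $\phi X$, so its annihilator in $M$ is stable under $\phi$.
Also, if $v$ is a nonzero element of a simple module of dimension $r$, then $v, \phi(v), \dots, \phi^{r - 1}(v)$ is a basis, since the first linear dependence among the iterates produces a submodule.

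\begin{proposition}\label{coordinates}
Assume that $y^k - 1$ splits over $\K$.
Let $V$ be a recurrent subspace of dimension at most $m$ that spans a semisimple Mahler module $M$ of dimension $r \geq 1$.
Then there are a basis $\xi_1, \dots, \xi_r$ of $M^*$ and positive integers $\ell_1, \dots, \ell_r$ such that $\xi_i(V) \subseteq \K[x]_{< \ell_i}$ and
\[
	\ell_1 + \dots + \ell_r < (32 m/r)^{r \log_2 k}.
\]
\end{proposition}

\begin{proof}
Since $V$ spans $M$, we have $r \leq m$ and $H(\ell) \geq r (\ell + 1)$.
First assume that $M$ is simple.
Take $\eta$ from Proposition~\ref{linear form}, and for $e \geq 0$ define
\[
	\alpha_e = \frac{H(k^e) + 1}{k^e} - r > 0,
	\qquad
	\beta_e = \frac{\dim \eta(V_{k^e}) - 1}{k^e} - 1.
\]
Since $k \geq 2$, Proposition~\ref{linear form} with $\ell = k^e$ gives
\begin{equation}\label{first inequality}
	\beta_{e + 1} \leq \frac{k H(k^e) - H(k^{e + 1}) + 1}{k^{e + 1}} \leq \alpha_e - \alpha_{e + 1}.
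\end{equation}

Let $\eta_j = \phi^j \eta$.
By \eqref{self-similarity},
\begin{equation}\label{twisted image}
	\eta_j(V_{k^j \ell}) \subseteq \sum_{a < k^j} x^a \phi^j(\eta(V_\ell)),
\end{equation}
so $\dim \eta_j(V_{k^j \ell}) \leq k^j \dim \eta(V_\ell)$.
The forms $\eta_0, \dots, \eta_{r - 1}$ are a basis of $M^*$, and therefore
\[
	H(k^{e + r})
	\leq \sum_{j = 0}^{r - 1} k^j \dim \eta(V_{k^{e + r - j}})
	= k^{e + r} (\beta_{e + 1} + \dots + \beta_{e + r} + r) + \sum_{j = 0}^{r - 1} k^j.
\]
Using $1 + \sum_{j < r} k^j \leq k^r$ and then \eqref{first inequality}, we obtain
\[
	\alpha_{e + r} \leq \beta_{e + 1} + \dots + \beta_{e + r} + 1 \leq \alpha_e - \alpha_{e + r} + 1.
\]
Equivalently,
\begin{equation}\label{halving}
	\alpha_{e + r} - 1 \leq \tfrac{1}{2} (\alpha_e - 1).
\end{equation}

Let $t \geq 1$ be the integer such that $2 m/r \leq 2^t < 4 m/r$.
Since $\alpha_0 \leq H(1) \leq 2 m$, iterating \eqref{halving} gives $\alpha_{t r} < r + 1$.
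By \eqref{first inequality}, the $r + 1$ numbers $\beta_{t r + 1}, \dots, \beta_{t r + r + 1}$ have sum less than $r + 1$, so one of them is less than $1$.
This gives an $\ell \leq k^{t r + r + 1}$ such that $\eta(V)_\ell = \eta(V_\ell)$ has dimension at most $2 \ell$.

By Lemma~\ref{dimension one}, we may multiply $\eta$ by a nonzero rational function so that $\eta(V) \subseteq \K[x]_{< \ell}$.
The resulting forms $\eta_0, \dots, \eta_{r - 1}$ are again a basis, and \eqref{twisted image} applied to $V_0 = V$ gives $\eta_j(V) \subseteq \K[x]_{< k^j \ell}$.
Finally,
\[
	\sum_{j = 0}^{r - 1} k^j \ell
	< 2 k^{r - 1} \ell
	\leq 2 k^{(t + 2) r}
	\leq (2^{t + 3})^{r \log_2 k}
	< (32 m/r)^{r \log_2 k}.
\]

In general, write $M$ as a direct sum of simple modules of dimensions $r_i$.
The projection of $V$ to each summand is recurrent and spans it.
Combining the forms obtained on the summands gives the bound $\sum_i f(r_i)$, where $f(u) = (32 m/u)^{u \log_2 k}$.
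For $1 \leq u \leq m$, the derivative of $\ln(f(u)/u)$ is at least $\ln 32 - 2 > 0$.
Hence $\sum_i f(r_i) \leq \sum_i r_i f(r)/r = f(r)$.
\end{proof}

\begin{corollary}\label{equation}
In the setting of Proposition~\ref{coordinates}, suppose that $v \in V$ and that $v, \phi(v), \dots, \phi^{r - 1}(v)$ is a basis of $M$.
Then $\sum_{i = 0}^r A_i \phi^i(v) = 0$ for some nonzero tuple of polynomials $A_i$ of degree less than $(64 m/r)^{r \log_2 k}$.
\end{corollary}

\begin{proof}
Let $0 \leq i \leq r$.
Apply \eqref{self-similarity} with $\ell = 0$ and $e = r - i$, and then apply $\phi^i$.
This gives $\phi^i(v) \in \sum_{a < k^r} x^a \phi^r(V)$.
Therefore $(\phi^r \xi_j)(\phi^i(v))$ is a polynomial of degree less than $k^r \ell_j$.
These polynomials form an $(r + 1) \times r$ matrix of rank $r$, since the $\phi^r \xi_j$ are a basis of $M^*$.
Its signed maximal minors give the relation, and they have degree less than $k^r \sum_j \ell_j < (64 m/r)^{r \log_2 k}$.
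\end{proof}

\begin{restated main}
Let $F \in \K\series{x}$ be a recurrent, semisimple, $k$-regular series of order $r$ and rank at most $m$.
Then the Mahler height of $F$ is less than $(64 m/r)^{r \log_2 k}$.
\end{restated main}

\begin{proof}
If $y^k - 1$ splits over $\K$, this is Corollary~\ref{equation} for $M = M(F)$, $V = V(F)$, and $v = F$.

Otherwise, let $\K'$ be the splitting field of $y^k - 1$.
It is generated by roots of unity, so it is a Galois extension of $\K$.
Extending scalars to $\K'$ preserves recurrence and does not change the rank, the order, or the Mahler height.
It remains to check that $M' = \K' \otimes_\K M(F)$ is semisimple.
The sum $S'$ of all its simple submodules is stable under $\Gal(\K'/\K)$, so $S' = \K' \otimes_\K S$ for a submodule $S$ of $M(F)$.
Write $M(F) = S \oplus N$ with $N$ a submodule.
Then $\K' \otimes_\K N$ meets $S'$ trivially, so it has no simple submodule and must be $0$.
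Thus $M'$ is a sum of simple modules, and hence a direct sum of some of them.
\end{proof}

For an arbitrary regular series, we obtain the following.

\begin{corollary}\label{composition factors}
Assume that $y^k - 1$ splits over $\K$, and let $F$ be $k$-regular of rank $m$.
Let $M'' \subset M'$ be submodules of $M(F)$ such that $M'/M''$ is simple of dimension $r'$.
Then some nonzero $v \in M'/M''$ satisfies $\sum_{i = 0}^{r'} A_i \phi^i(v) = 0$, where the $A_i$ are polynomials of degree less than $(128 m/r')^{r' \log_2 k}$ and $A_0 A_{r'} \neq 0$.
\end{corollary}

\begin{proof}
The image of $V(F)$ in $M(F)/M''$ is closed and spans this module.
By Parts~\eqref{meets} and \eqref{contains recurrent} of Lemma~\ref{closed spaces}, $M'/M''$ contains a nonzero recurrent subspace of dimension at most $2 m$.
This subspace spans $M'/M''$ by Part~\eqref{span}.
Apply Corollary~\ref{equation} to any of its nonzero elements $v$.
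We have $A_0 A_{r'} \neq 0$ because $v, \dots, \phi^{r' - 1}(v)$ and $\phi(v), \dots, \phi^{r'}(v)$ are both bases.
\end{proof}

\section{Genus of an algebraic series}\label{section: genus}

For the rest of the paper, $\K = \F_q$ and $k = q$, so that $y^k - 1 = (y - 1)^q$ splits.
Let $\Fbar$ be an algebraic closure of $\F_q$, and let $F \in \F_q\series{x}$ be nonzero and algebraic.
Its minimal polynomial is separable and absolutely irreducible, because $x$ is not a $p$th power in $\F_q(\!(x)\!)$ and $\F_q$ is algebraically closed in this field.
The function field $\Fbar(x, F)$ thus has genus $g$ and degree $d$ over $\Fbar(x)$, and $h$ is the number of poles of $F$ counted with multiplicity.
The module $M(F)$ lies in $\F_q(x, F)$, where $\phi(v) = v^q$.

\begin{restated genus}
Let $F \in \F_q\series{x}$ be a nonzero algebraic series of order $r$, rank $m$, and genus $g$.
If the Galois group of its minimal polynomial over $\F_q(x)$ has no nontrivial normal $p$-subgroup, then $g \leq r q^{2 r^2} (128 m)^{r \log_2 q}$.
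\end{restated genus}

\begin{proof}
Let $B = (128 m)^{r \log_2 q}$.
Choose submodules $0 = M_0 \subset \dots \subset M_n = M(F)$ with simple quotients of dimensions $r_1, \dots, r_n$.
By Corollary~\ref{composition factors}, there are elements $v_i \in M_i \setminus M_{i - 1}$ and polynomials $P_i(y) = \sum_{j = 0}^{r_i} A_{i, j}(x) y^{q^j}$ of height at most $B$ such that $P_i(v_i) \in M_{i - 1}$.
Since $A_{i, 0} A_{i, r_i} \neq 0$, the polynomial $P_i$ is separable, and its roots form an $\F_q$-vector space of dimension $r_i$.
Let $E'$ be the splitting field of $P_1, \dots, P_n$ over $\F_q(x)$.
We show that $F \in E'$.

Let $E$ be the splitting field of the minimal polynomial of $F$, and let $G$ be its Galois group.
Restriction identifies $N = \Gal(E E'/E')$ with a normal subgroup of $G$.
Let $N_i$ be the subgroup of $N$ that fixes $M_i$ pointwise.
For $\sigma \in N_{i - 1}$, the element $\sigma(v_i) - v_i$ is a root of $P_i$ and so lies in $E'$.
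It follows that $\sigma \mapsto \sigma(v_i) - v_i$ is a homomorphism from $N_{i - 1}$ to a $p$-group.
Its kernel is $N_i$, since $M_i$ is spanned by $M_{i - 1}$ and the powers $v_i^{q^j}$.
By induction, each element of $N$ of order prime to $p$ lies in $N_n$ and therefore fixes $F$.
The set of these elements is stable under conjugation by $G$, so they fix every conjugate of $F$ and are trivial.
Thus $N$ is a $p$-group.
By hypothesis $N$ is trivial, so $F \in E'$.

It now suffices to bound the genus of $L' = E' \Fbar$.
The degree $\delta$ of $L'$ over $\Fbar(x)$ is at most $q^{r^2}$, since its Galois group embeds in $\prod_i \mathrm{GL}_{r_i}(\F_q)$.
The field $L'$ is generated over $\Fbar(x)$ by $r$ roots of the $P_i$.
A nonconstant root $y$ has $[L' : \Fbar(y)] \leq \delta \, [\Fbar(x, y) : \Fbar(y)] \leq \delta B$ poles.
Some $\Fbar$-linear combination $z$ of the $r$ generators satisfies $L' = \Fbar(x, z)$, and $z$ has at most $r \delta B$ poles.
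Riemann's inequality~\cite[Corollary~3.11.4]{Stichtenoth} states that a function field generated by two functions with $a \geq 1$ and $b \geq 1$ poles has genus at most $(a - 1) (b - 1)$.
Hence the genus of $L'$ is at most $r \delta^2 B$, which also holds if $z$ is constant.
\end{proof}

\section{Branch points and poles}\label{section: branch points}

In this section, we obtain bounds in terms of the degree $d$ by working locally at the singularities of $F$.

\begin{notation*}
Let $L$ be a finite separable extension of $\Fbar(x)$, and let $Q$ be a power of $p$.
Each $v \in L$ can be written uniquely as $v = \sum_{j < Q} x^j v_j^Q$ with $v_j \in L$.
Let $W(v, Q)$ be the $\Fbar$-span of the $v_j$.
A \emph{tame expansion} at $\zeta \in \Fbar$ is an $\Fbar(x)$-embedding of $L$ in $\Fbar(\!(t^{1/b})\!)$, where $t = x - \zeta$ and $p \nmid b$.
We normalize its valuation by $\val t = 1$.
\end{notation*}

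If $w \in W(v, Q)$, then $W(w, Q') \subseteq W(v, Q Q')$.
If $Q$ is a power of $q$, then $W(F, Q)$ is spanned by kernel elements, so its dimension is at most the rank of $F$.

The first lemma says that every singularity eventually appears as a pole of order at most $1$.

\begin{lemma}\label{valuations}
Fix a tame expansion in $\Fbar(\!(t^{1/b})\!)$, and suppose $v \in L$ does not lie in $\Fbar\series{t}$.
For all large $Q$, the least valuation of an element of $W(v, Q)$ is $-a/b$ for some $a \in \{1, \dots, b\}$.
\end{lemma}

\begin{proof}
Let $\mu \in \frac{1}{b} \Z$ be the least valuation.
A triangular change of basis gives $v = \sum_{j < Q} t^j w_j^Q$, where the $w_j$ span $W(v, Q)$.
Since $p \nmid b$, the nonzero terms have distinct valuations.
So $Q \mu \leq \val v < Q (\mu + 1)$, which forces $-1 \leq \mu \leq 0$ for large $Q$.
If $\mu = 0$, then $v$ differs from a polynomial in $t$ by an element of valuation at least $Q/b$.
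This fails for large $Q$.
\end{proof}

For $-\lambda = \sum_i \lambda_i p^i$ and $Q = p^e$, let $N_\lambda(Q) = \prod_{i < e} (\lambda_i + 1)$.
In particular, $N_1(Q) = Q$.

\begin{proposition}\label{derivatives}
Let $v \in L$.
Suppose that at each of $s \geq 1$ distinct points $\zeta \in \Fbar$ there is a tame expansion in which $\val v = -\lambda$.
Then, for every power $Q$ of $p$,
\[
	s \, N_\lambda(Q) \leq (Q + s) \dim W(v, Q).
\]
\end{proposition}

\begin{proof}
For $i < Q$, the $i$th Hasse derivative is
\[
	\partial_i \sum_{j < Q} x^j v_j^Q = \sum_{j < Q} \binom{j}{i} x^{j - i} v_j^Q.
\]
The same formula defines a continuous operator on $\Fbar(\!(t^{1/b})\!)$, compatible with the embedding of $L$.
It is linear over $Q$th powers and satisfies $\partial_i t^j = \binom{j}{i} t^{j - i}$ for $j < Q$.
Hence $\partial_i t^\nu = \binom{j}{i} t^{\nu - i}$ for $\nu \in \frac{1}{b} \Z$, where $j$ is the least nonnegative residue of $\nu$ modulo $Q$.

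Let $J$ be this residue for $\nu = -\lambda$, and let $I$ be the set of $i$ such that $p \nmid \binom{J}{i}$.
By Lucas' theorem, $I$ has $N_\lambda(Q)$ elements~\cite{Fine}.
For $i \in I$, we have $\val \partial_i v = -\lambda - i$ at each of the $s$ points.

We claim that the elements $x^a \partial_i v$ with $0 \leq a < s$ and $i \in I$ are linearly independent over $\Fbar$.
Suppose $\sum_{i \in I} f_i \, \partial_i v = 0$ with $f_i \in \Fbar[x]_{< s}$, and let $i$ be the largest index with $f_i \neq 0$.
At one of the $s$ points, $f_i$ does not vanish.
There $f_i \, \partial_i v$ has smaller valuation than every other term, which is impossible.
The claim implies the proposition, since all the elements $x^a \partial_i v$ lie in $\sum_{j < Q + s} x^j \{w^Q : w \in W(v, Q)\}$.
\end{proof}

Before proving Theorem~\ref{tame}, we record some facts about the digits of $-\lambda$ when $\lambda = a/b$ and $1 \leq a \leq b \leq d < p$.
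Define $\lambda^{(e)}$ by $-\lambda = \sum_{i < e} \lambda_i p^i - p^e \lambda^{(e)}$.
Then $p \lambda^{(e + 1)} = \lambda^{(e)} + \lambda_e$, so $\lambda^{(e)} \in (0, 1] \cap \frac{1}{b} \Z$ by induction.
Moreover, $\lambda^{(e + 1)}$ determines both $\lambda^{(e)}$ and $\lambda_e$, so these sequences are periodic with period at most $d$.
The same relation gives $p/d \leq \lambda_e + 1 \leq p$, and hence $p/d \leq p^{\theta_p(\lambda)} \leq p$.
It follows that
\begin{equation}\label{digit products}
	d^{-d} Q^{\theta_p(\lambda)} \leq N_\lambda(Q) \leq d^d Q^{\theta_p(\lambda)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tame}]
Let $F$ have degree at most $d$, genus at least $g \geq 1$, and rank $m$.
Let $L = \Fbar(x, F)$, and let $s$ be the number of branch points of $L/\Fbar(x)$ in $\Fbar$.
All ramification is tame, so the Riemann--Hurwitz formula gives $g \leq d s$.
At each of the $s$ points, choose a tame expansion with $b \leq d$ in which $F \notin \Fbar(\!(t)\!)$.

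Let $Q$ be the power of $p$ such that $s \leq Q < p s$.
Let $Q'$ be a large power of $p$ such that $Q Q'$ is a power of $q$.
Since $\Fbar$ is infinite, some $v \in W(F, Q')$ attains the least valuation at all $s$ points simultaneously.
By Lemma~\ref{valuations}, $v$ has the same valuation $-\lambda = -a/b$, with $1 \leq a \leq b \leq d$, at $s/d^2$ or more of them.
We have $\dim W(v, Q) \leq m$, so Proposition~\ref{derivatives} and \eqref{digit products} give
\[
	m \geq \frac{s}{d^2} \cdot \frac{Q^{\theta - 1}}{2 d^d}
	\geq \frac{s^\theta p^{\theta - 1}}{2 d^{d + 2}}
	\geq \frac{s^\theta}{2 d^{d + 3}}
	\geq \frac{g^\theta}{2 d^{d + 4}}.
\]

For the second statement, choose $\lambda = a/b$ in lowest terms with $\theta_p(\lambda) = \theta$ and $a \leq b \leq d$.
We have $b \geq 2$, since $\theta_p(1/2) < 1 = \theta_p(1)$.
Let $E$ be least such that $n = p^E - 1$ is at least $2 g + 2$, and let $F = (1 + x^n)^{-\lambda}$.
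This series has degree $b$ and is totally ramified at $n$ points, so its genus is at least $(b - 1) (n - 2)/2 \geq g$.

Let $Q = p^e$ be a power of $q$, and let $J = \sum_{i < e} \lambda_i p^i$.
Then $F = (1 + x^n)^J (1 + x^{n Q})^{-\lambda^{(e)}}$.
The exponents $n u$ for $0 \leq u < Q$ are distinct modulo $Q$, so every kernel element has the form
\[
	\binom{J}{u} x^{\floor{n u / Q}} (1 + x^n)^{-\lambda^{(e)}}.
\]
There are at most $d$ values of $\lambda^{(e)}$, and each determines $\lambda_{e - 1}, \lambda_{e - 2}, \dots$, extended periodically.
If the binomial coefficient is nonzero, then the base-$p$ digits of $u/Q$ are bounded by these digits.
By \eqref{digit products} for a shift of $\lambda$, this leaves at most $d^d p^{E \theta}$ possibilities for the first $E$ digits, and each allows at most two values of $\floor{n u / Q}$.
The kernel therefore has at most $2 p d^{d + 1} p^{E \theta} \leq C g^\theta$ elements.
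\end{proof}

For recurrent series, the genus and the rank control the height.
Here and in the rest of the section, $p$ and $d$ are arbitrary.

\begin{proposition}\label{height from genus}
If $F \in \F_q\series{x}$ is recurrent and algebraic, with height $h$, degree $d$, genus $g$, and rank $m$, then $h \leq 4 g + d (m + 4)$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the $(\log_p q)$th iterate of the Cartier operator on differentials of $L = \Fbar(x, F)$.
At each place $P$ it satisfies $\ord_P \mathcal C(\omega) + 1 \geq (\ord_P \omega + 1)/q$; see~\cite[Section~3]{Bridy}.
For $v \in V(F)$ we have
\[
	\Lambda_j(v) \, dx = \mathcal C(x^{q - 1 - j} v \, dx)
	\quad \text{and} \quad
	\Lambda_j(v) \tfrac{dx}{x} = \mathcal C(x^{-j} v \tfrac{dx}{x}).
\]
Let $\omega = dx$ if $x$ is regular at $P$, and let $\omega = dx/x$ otherwise.
Let $\mu$ be the minimum of $\ord_P(v \omega) + 1$ over $v \in V(F)$.
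Since $V(F)$ is recurrent, $\mu \geq \mu/q$, so $\mu \geq 0$.

Let $\delta_P$ be the different exponent of $L/\Fbar(x)$ at $P$.
We have shown that the pole order of $F$ at $P$ is at most $\delta_P + 1$, and at most $\delta_P$ if $P$ lies above $\infty$.
The ramified places thus contribute at most $2 \sum_P \delta_P = 2 (2 g - 2 + 2 d)$ poles.
All other poles are simple and lie above, say, $s$ points of $\Fbar$.
Proposition~\ref{derivatives} with $\lambda = 1$ gives $s Q \leq (Q + s) m$ for every power $Q$ of $q$, so $s \leq m$.
These points contribute at most $d m$ poles.
\end{proof}

In Example~\ref{obstructions}, the large genus comes from a single wild branch point.
The next result shows that the number of branch points is always polynomial in the rank.

\begin{theorem}\label{branch points}
Let $F \in \F_q\series{x}$ be a nonzero algebraic series of degree $d$ and rank $m$.
Let $\kappa - 1$ be the largest base-$p$ digit sum of a nonnegative integer less than $d$.
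Then $F$ has at most $\kappa (q m)^\kappa$ branch points in $\Fbar$.
\end{theorem}

\begin{proof}
Let $L = \Fbar(x, F)$ and $W = \Fbar + \sum_{e \geq 0} W(F, p^e)$.
Sorting $e$ by its residue modulo $\log_p q$ gives $\dim W \leq 1 + (1 + p + \dots + q/p) m \leq q m$.
Let $U \subseteq \Fbar(x)$ be spanned by the elements $x^a \Tr(w_1 \cdots w_\kappa)$ with $0 \leq a < \kappa$ and $w_i \in W$, where $\Tr$ is the trace of $L/\Fbar(x)$.
Then $\dim U \leq \kappa (q m)^\kappa$.
Expanding each $w_i$ and using $\Tr(w^Q) = \Tr(w)^Q$ shows that $W(u, Q) \subseteq U$ for all $u \in U$ and all $Q$.

We claim that each branch point $\zeta \in \Fbar$ is a pole of an element of $U$.
Suppose instead that $U$ is contained in the local ring $\mathcal O$ of $\Fbar(x)$ at $\zeta$.
For $Q \geq d$, let $N$ be the $\mathcal O$-span of $\{w^Q : w \in W\}$.
The trace of a product of $\kappa$ elements of $N$ lies in $\mathcal O$.
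The module $N$ contains $1$ and each $F^{p^i}$ with $p^i \leq Q$, so for $n < d$ the power $F^n$ is a product of $\kappa - 1$ elements of $N$.
Thus $\Tr(w^Q F^n) \in \mathcal O$ for all $w \in W$ and $n < d$.
This places $w^Q$ in the $\mathcal O$-span of the basis dual to $1, F, \dots, F^{d - 1}$, which does not depend on $Q$.
Letting $Q$ grow, we see that no element of $W$ has a pole above $\zeta$.
Now write $F = \sum_{j < Q} x^j w_j^Q$ with $w_j \in W$.
At each place above $\zeta$, this shows that $F$ agrees with a polynomial in $x$ to order $Q$.
So $F \in \Fbar\series{x - \zeta}$ at each such place, and $\zeta$ is not a branch point.
This proves the claim.

Choose $u \in U$ with a pole at each of the $s$ branch points.
By Lemma~\ref{valuations} for the field $\Fbar(x)$, with $b = 1$, some $v \in W(u, Q') \subseteq U$ has a simple pole at each of them when $Q'$ is large.
Proposition~\ref{derivatives} gives $s Q \leq (Q + s) \dim U$ for all $Q$, so $s \leq \dim U$.
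\end{proof}

For $q = 2$ and $d = 2^r - 1 \geq 3$ we have $\kappa = r$, and the series in Proposition~\ref{sharpness} show that this exponent is optimal.

\section{The exponent in small characteristic}\label{section: conjecture}

Theorems~\ref{main} and \ref{genus} give the optimal exponent as a function of the order, and Theorem~\ref{tame} gives it as a function of the degree when $d < p$.
We have not determined the optimal exponent as a function of the degree when $d \geq p$.
In that range Theorem~\ref{genus} gives $d \log_2 q$, while we expect the true value to be logarithmic in $d$.

\begin{conjecture}\label{degree conjecture}
Fix $q$ and $d$.
The algebraic series of degree $d$ that satisfy the hypothesis of Theorem~\ref{genus} have genus in $O(m^{\log_2(2 d)})$, where $m$ is the rank.
\end{conjecture}

Conjecture~\ref{degree conjecture} holds for $d < p$ by Theorem~\ref{tame}, since $\log_p \ceil{p/d} \geq 1/\log_2(2 d)$.
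It holds for series with $q^r \leq 2 d$ by Theorem~\ref{genus}.
In characteristic $2$ we have $\kappa = 1 + \floor{\log_2 d}$, so Theorem~\ref{branch points} proves the corresponding statement for the number of branch points.

\end{document}
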